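\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Gam}{\Gamma}
\newcommand{\conj}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}

\title{Counting cusps of Picard modular surfaces in an apartment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
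We count the cusps of every minimal Picard modular surface by letting fractional ideals translate apartments in Bruhat--Tits buildings. Given strong approximation and the Iwasawa decomposition, the count takes half a page. It reproves Stover's formula when no Iwahori subgroup occurs in the level, and shows that in every other case that formula is missing a power of two. The same argument applies to $\SU(r+1,r)$.
\end{abstract}


\section{Introduction}\label{intro}

A finite cover has at least as many cusps as its base, so the smallest number of cusps in a commensurability class is attained by a minimal orbifold. This paper concerns the minimal Picard modular surfaces, that is, the quotients of the complex hyperbolic plane by maximal nonuniform arithmetic lattices in $\PU(2,1)$. Their cusps were studied by Stover \cite{Stover}, and our aim is to count them by a simpler method.

Such a lattice is defined over an imaginary quadratic field $k$. It is the normalizer of a principal arithmetic lattice whose level is an Iwahori subgroup at a finite set $I$ of rational primes, all split in $k$, and a maximal parahoric subgroup at all other primes. We recall this in $\S$\ref{arithmetic}, after some linear algebra in $\S$\ref{prelims}, and count cusps in $\S$\ref{cusps}. Write $\Cl$ for the class group of $k$, $h_k$ for its order, and $h_{k,3}$ for the number of classes of order dividing $3$.

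\begin{thm}\label{intro count}
A minimal Picard modular surface with field $k$ and set of Iwahori primes $I$ has exactly
\[
2^{|I|}\, 3^n\, \frac{h_k}{h_{k,3}}
\]
cusps, where $3^n$ is the order of the subgroup of $\Cl/\Cl^3$ generated by the prime ideals above $I$.
\end{thm}

The main theorem of \cite{Stover} (Theorems 1.1 and 4.8 there) gives the number of cusps as $h_k/h_{k,3}$ times a power of $3$.\footnote{In \cite{Stover}, $h_{k,3}$ is called the order of the three-primary part of $\Cl$, but the proofs use the $3$-torsion subgroup. The two readings differ by a power of $3$, so the choice does not affect this paragraph.} That assertion is true when $I$ is empty and \emph{false otherwise}, so it cannot be proved as printed. For instance, there is a minimal surface over $\Q(\sqrt{-1})$ with exactly two cusps. Theorem \ref{intro count} is the corrected statement, in the same generality. In $\S$\ref{examples} we give counterexamples in every commensurability class and locate the error.

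The argument of \cite{Stover} starts from Zink's count for the standard Picard modular group \cite{Zink}, descends to a congruence subgroup, and climbs to the maximal lattice by computing normalizers and their action on cusps. We use none of these steps. Instead of fixing the lattice and moving an isotropic line, we fix the line and move the simplices that define the lattice. Unipotent matrices push these simplices into the standard apartments, where diagonal matrices act as principal ideals, and the formula can be read off. The field $\Q(\sqrt{-3})$ and the prime $2$ need no special treatment.

Counting cusps by strong approximation and the Iwasawa decomposition is an idea of Borel \cite[Proposition 7.5]{Borel}. Stover later applied it in rank one \cite{Stover2}, obtaining exact counts for principal arithmetic lattices of special level and lower bounds for maximal lattices. Our contribution is to run the argument in the adjoint group and with arbitrary simplices, which gives the exact count for maximal lattices in one step. The description of maximal lattices is that of Borel--Prasad \cite{Borel--Prasad}. The description of $n$ by ideal classes follows the pattern found by Chinburg--Long--Reid \cite{Chinburg--Long--Reid} for hyperbolic $3$-orbifolds.

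The chief application in \cite{Stover} survives the correction, with the same deduction.

\begin{thm}[\cite{Stover}]\label{intro finite}
Picard modular surfaces with a bounded number of cusps fall into finitely many commensurability classes.
\end{thm}

In $\S$\ref{higher} we treat lattices in $\SU(r+1,r)$ of \emph{simple type}, meaning those defined by a hermitian form over an imaginary quadratic field. Theorem \ref{higher count} counts the cusps of the maximal ones and corrects \cite[Theorem 1.3]{Stover}. It also gives the following, which is stated in \cite{Stover} for $2r+1$ prime and, beyond the one-cusped case, under the Generalized Riemann Hypothesis.

\begin{thm}\label{intro higher finite}
Fix $r>1$. Lattices of simple type in $\SU(r+1,r)$ with a bounded number of cusps fall into finitely many commensurability classes.
\end{thm}


\section{Preliminaries}\label{prelims}

\subsection{Complex hyperbolic geometry}\label{geometry}

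Fix an imaginary quadratic field $k\subset\C$, and give $k^3$, with basis $e_1,e_2,e_3$, the hermitian form
\[
h(x,y)=\conj{x}_1y_3+\conj{x}_2y_2+\conj{x}_3y_1 .
\]
Every hermitian form of signature $(2,1)$ over $k$ is isometric to a rational multiple of $h$ \cite[Chapter 10]{Scharlau}, so this choice loses nothing. Let $\mc G=\SU(h)$ and $\conj{\mc G}=\PU(h)$, as algebraic groups over $\Q$. The complex hyperbolic plane is the space of negative lines in $\C^3$, and $\conj{\mc G}(\R)=\PU(2,1)$ acts on it.

Let $\Gam_{\mathrm{std}}$ be the image of $\mc G(\Z)$ in $\PU(2,1)$. A \emph{Picard modular group} over $k$ is a subgroup $\Gam<\PU(2,1)$ commensurable with $\Gam_{\mathrm{std}}$. Every such group lies in $\conj{\mc G}(\Q)$ \cite[Proposition 1.2]{Borel--Prasad}. Its \emph{cusps}, which correspond to the ends of the quotient surface, are its orbits on the isotropic lines in $k^3$. Maximal lattices in $\SU(2,1)$ contain the center, so it is enough to work in $\PU(2,1)$.

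\subsection{Algebra of the unitary group}\label{algebra}

Let $\mc N<\mc G$ be the group of upper triangular unipotent matrices, and put
\[
t(a)=\diag(a,1,\conj a^{-1}),\qquad a\in k^\times .
\]
Write $G$, $N$, $T$ for the images of $\mc G(\Q)$, $\mc N(\Q)$, $t(k^\times)$ in $\conj G=\conj{\mc G}(\Q)$.

\begin{lem}\label{linear algebra}
We have $\conj G=TG$. This group is transitive on the isotropic lines in $k^3$, and the stabilizer of $ke_1$ is $TN$.
\end{lem}

\begin{proof}
By Hilbert's Theorem 90, an element of $\conj G$ is represented by some $g\in\GL_3(k)$ that multiplies $h$ by a scalar $\mu\in\Q^\times$. Then $\det(g)/\mu$ has norm $\mu$, and after dividing $g$ by this number we may assume that $g$ is unitary. Now $\det(g)$ has norm one, so it equals $a/\conj a=\det t(a)$ for some $a\in k^\times$. Hence $\conj G=TG$.

Transitivity is Witt's theorem. A unitary matrix preserving $ke_1$ also preserves $e_1^\perp=ke_1+ke_2$, so it is upper triangular. Its middle entry has norm one, and dividing by that entry gives an element of $t(k^\times)\mc N(\Q)$.
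\end{proof}


\section{Picard modular groups}\label{arithmetic}

\subsection{Buildings and apartments}\label{buildings}

For a rational prime $p$, let $X_p$ be the Bruhat--Tits building of $\mc G$ over $\Q_p$, and $A_p\subset X_p$ the apartment of the diagonal torus. The group $\conj{\mc G}(\Q_p)$ acts on $X_p$. For $p$ unramified in $k$, let $o_p\in A_p$ be the vertex fixed by $\mc G(\Z_p)$. The \emph{type} of a simplex is the set of types of its vertices. We use three standard facts about buildings of simply connected groups \cite{Bruhat--Tits, Tits}.

\begin{enumerate}
\item[(B1)] Two simplices are $\mc G(\Q_p)$-equivalent if and only if they have the same type. The stabilizer of a simplex $\sigma$ in $\mc G(\Q_p)$, called a parahoric subgroup, is compact and open. The only simplices it preserves are the faces of $\sigma$.
\item[(B2)] (Iwasawa decomposition, \cite[$\S$3.3.2]{Tits}.) Every $\mc N(\Q_p)$-orbit of simplices contains exactly one simplex of $A_p$.
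\item[(B3)] (Fixed point theorem.) A subgroup of $\conj{\mc G}(\Q_p)$ with a finite orbit in $X_p$ preserves a simplex.
\end{enumerate}

The matrix $t(a)$ acts on $A_p$ by a translation that depends only on the valuations of $a$ at the primes above $p$. So the group $J$ of fractional ideals of $k$ acts on $A_p$: an ideal acts as $t(a)$, for any $a$ having the same valuations above $p$. The action is as follows.

\medskip\noindent
\textbf{Nonsplit primes.} Let $\mf p$ be the prime above $p$. The building is a tree, and $A_p$ is a line whose vertices alternate between two types \cite[$\S$2.10]{Tits}. The type-preserving translations of $A_p$ are those induced by the diagonal matrices $\diag(a,\conj a/a,\conj a^{-1})$ of $\mc G(\Q_p)$. Since $\conj a/a$ is a unit, such a matrix acts on $A_p$ as $t(a)$ does. Thus \emph{$\mf p$ translates $A_p$ by two edges, and $\langle\mf p\rangle$ is simply transitive on the vertices of each type.}

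\medskip\noindent
\textbf{Split primes.} Write $(p)=\mf p\conj{\mf p}$. The embedding $k\to k_{\mf p}=\Q_p$ identifies $\U(h)(\Q_p)$ with $\GL_3(\Q_p)$. Types are indexed by $\Z/3$, and a matrix adds the valuation of its determinant to all types. The apartment is the plane tiled by equilateral triangles, with vertex set $\Z^3/\Z(1,1,1)$. An ideal $\mf a$ translates it by $(v_{\mf p}(\mf a),0,-v_{\conj{\mf p}}(\mf a))$, and so adds
\[
\delta_p(\mf a)=v_{\mf p}(\mf a)-v_{\conj{\mf p}}(\mf a)
\]
to types. Thus \emph{$\langle\mf p,\conj{\mf p}\rangle$ is simply transitive on the vertices of $A_p$. It acts freely on the triangles with two orbits}, those pointing up and those pointing down.

\medskip

Since $\conj G=TG$, it follows that $\conj G$ preserves types at nonsplit primes and shifts them cyclically at split primes.

\subsection{Principal arithmetic lattices}\label{principal}

A \emph{family} $F=(F_p)$ is a choice of a vertex or a triangle $F_p$ in each $X_p$, with $F_p=o_p$ for almost all $p$. Let $I(F)$ be the set of primes, necessarily split, at which $F_p$ is a triangle. Call $F$ \emph{diagonal} if $F_p\subset A_p$ for all $p$. The group $\conj G$ acts on families. By $\S$\ref{buildings}, $J$ acts freely on diagonal families, with the principal ideal $(a)$ acting as $t(a)$.

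\begin{lem}\label{approximation}
Two families are $G$-equivalent if and only if they have the same type at every prime. Every $N$-orbit of families contains exactly one diagonal family.
\end{lem}

\begin{proof}
By (B1) and (B2), both statements hold with $\mc G(\A_f)$ and $\mc N(\A_f)$ in place of $G$ and $N$, where $\A_f$ is the ring of finite adeles of $\Q$. Stabilizers of families are open, so a dense subgroup has the same orbits. Now $\mc G(\Q)$ is dense in $\mc G(\A_f)$ by strong approximation \cite[Theorem 7.12]{Platonov--Rapinchuk}, since $\mc G$ is simply connected and $\mc G(\R)$ is noncompact. Also, $\mc N(\Q)$ is dense in $\mc N(\A_f)$ by the Chinese remainder theorem, since the variety $\mc N$ is an affine space.
\end{proof}

Let $K_F$ be the stabilizer of $F$ in $\mc G(\A_f)$. It is a product of parahoric subgroups, Iwahori at the primes of $I(F)$ and maximal elsewhere. The group $\Lambda_F=K_F\cap\mc G(\Q)$ is the \emph{principal arithmetic lattice} of level $K_F$. It is dense in $K_F$, so (B1) gives
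\begin{equation}\label{faces}
\Lambda_F\text{ fixes a family }F'\quad\Longleftrightarrow\quad F'_p\text{ is a face of }F_p\text{ for all }p .
\end{equation}

\subsection{Maximal lattices}\label{maximal}

Let $\Gam_F$ be the stabilizer of $F$ in $\conj G$. It is the intersection of $\conj G$ with a compact open subgroup of $\conj{\mc G}(\A_f)$, hence a Picard modular group. By \eqref{faces}, it is the normalizer of $\Lambda_F$ in $\conj G$.

\begin{prop}[cf.\ {\cite[Proposition 1.4]{Borel--Prasad}}]\label{contained}
Every Picard modular group $\Gam$ over $k$ lies in some $\Gam_F$. In particular, every maximal one equals some $\Gam_F$.
\end{prop}

\begin{proof}
The group $\Gam$ is a finite union of cosets of $\Gam\cap\Gam_{\mathrm{std}}$. So it fixes $o_p$ for almost all $p$, and has a finite orbit in every $X_p$. At each remaining prime it preserves a simplex, by (B3). If that simplex is an edge, then $\Gam$ fixes both endpoints, because no element of $\conj G$ interchanges two types. So $\Gam$ preserves a vertex or a triangle.
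\end{proof}


\section{Cusps of Picard modular groups}\label{cusps}

\subsection{Proof of the main result}\label{main proof}

For a finite set $I$ of split primes, let $C_I$ be the subgroup of $\Cl$ generated by the cubes and the classes of the primes above $I$. Since $|\Cl^3|=h_k/h_{k,3}$, its order is $3^nh_k/h_{k,3}$, with $n$ as in Theorem \ref{intro count}. That theorem therefore follows from Proposition \ref{contained} and the next result.

\begin{thm}\label{main count}
Let $F$ be a family and $I=I(F)$. Then $\Gam_F$ has $2^{|I|}|C_I|$ cusps.
\end{thm}

\begin{proof}
By Lemma \ref{linear algebra}, the set of cusps is $\Gam_F\backslash\conj G/TN$. Taking inverses identifies it with the set of $TN$-orbits in $\conj G/\Gam_F=\conj G\cdot F$.

Let $\Omega$ be the set of diagonal families having the same type as $F$ at every prime. Lemma \ref{approximation} gives $G\cdot F=N\cdot\Omega$, so
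\[
\conj G\cdot F=TG\cdot F=TN\cdot\Omega .
\]
Suppose $D,D'\in\Omega$ and $D'=t(a)uD$ with $u\in N$. Then $uD=t(a)^{-1}D'$ is diagonal, so $uD=D$ by Lemma \ref{approximation}, and $D'=t(a)D$. Therefore \emph{the cusps correspond to the elements of $\Omega$ up to translation by principal ideals.}

By $\S$\ref{buildings}, an ideal carries a given element of $\Omega$ into $\Omega$ exactly when it lies in
\[
J_I=\{\mf a\in J\ :\ 3\mid\delta_p(\mf a)\text{ for all split }p\notin I\}.
\]
This group acts freely on $\Omega$. Two elements of $\Omega$ lie in the same orbit exactly when their triangles point the same way at each $p\in I$. So $\Omega$ consists of $2^{|I|}$ copies of $J_I$, and each copy contributes one cusp for each element of the image of $J_I$ in $\Cl$.

Finally, $J_I$ is generated by the cubes in $J$, the primes above $I$, the ideals $(p)$ for rational primes $p$, and the ramified primes. The class of a ramified prime has order at most two, so it is its own cube. Hence the image of $J_I$ in $\Cl$ is $C_I$.
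\end{proof}

\subsection{Comparison with the earlier formula}\label{examples}

The proof of Theorem \ref{intro count} is complete. We now show that the factor $2^{|I|}$ really occurs, by deciding which $\Gam_F$ are maximal. Each element of $\Gam_F$ rotates the triangles $F_p$ for $p\in I=I(F)$. This defines a homomorphism $\Gam_F\to(\Z/3)^I$, whose image we call $\Xi$.

\begin{prop}\label{rotations}
We have
\[
\Xi=\Big\{(m_p)\in(\Z/3)^I\ :\ \prod_{p\in I}[\mf p]^{m_p}\in\Cl^3\Big\},
\]
and so $n=|I|-\dim_{\F_3}\Xi$. The lattice $\Gam_F$ is maximal if and only if $\Xi$ has nonzero projection to every factor.
\end{prop}

\begin{proof}
By Lemma \ref{approximation}, the coset $Gt(a)$ meets $\Gam_F$ exactly when $(a)\in J_I$. The elements of the intersection rotate $F_p$ by $\delta_p((a))$. The ideals in $J_I$ with $\delta_p\equiv m_p\pmod 3$ for all $p\in I$ form the coset $J_\emptyset\prod\mf p^{m_p}$. Since $J_\emptyset$ has image $\Cl^3$, this coset contains a principal ideal exactly when $\prod[\mf p]^{m_p}\in\Cl^3$.

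Suppose every projection is nonzero, so that $\Gam_F$ fixes no vertex of any of the triangles. By \eqref{faces}, it then fixes no family other than $F$, and it is maximal by Proposition \ref{contained}. If the projection at $p$ is zero, replace $F_p$ by one of its vertices to get a family $F'$. Then $\Gam_F\subset\Gam_{F'}$, and the inclusion is proper because $\Lambda_{F'}$ does not fix $F$.
\end{proof}

\begin{ex}
For any $k$, let $I$ be a nonempty finite set of primes that split into principal ideals. Then $\Xi=(\Z/3)^I$, so $\Gam_F$ is maximal, and it has $2^{|I|}h_k/h_{k,3}$ cusps. For $k=\Q(\sqrt{-1})$ and $I=\{5\}$ there are two cusps, whereas \cite[Theorem 4.8]{Stover} predicts one.

One can see directly that $ke_1$ and $ke_3$ are inequivalent here. Choose $F_5$ to be the triangle whose stabilizer in $\GL_3(\Q_5)$ is $B\langle\Pi\rangle$, where $B<\GL_3(\Z_5)$ consists of the matrices that are upper triangular modulo $5$, and $\Pi$ sends $e_1,e_2,e_3$ to $5e_3,e_1,e_2$. An isotropic line $\ell$ gives a flag $\ell\subset\ell^\perp$ in $\Q_5^3$, and hence a flag in $\F_5^3$. The $B$-orbits of flags in $\F_5^3$ are indexed by the symmetric group $S_3$. Since $\Pi$ permutes the coordinate axes cyclically, every line equivalent to $ke_1$ gives an even permutation. The line $ke_3$ gives the transposition $(1\,3)$.
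\end{ex}

\begin{rem}
The factor of two is lost in \cite[Proposition 4.4]{Stover}. There a Borel subgroup at a split prime is said to have three orbits on isotropic lines modulo $p$. These lines reduce to full flags, as above, so there are six orbits.

The exponent of $3$ also needs adjusting. In \cite[Theorem 4.8]{Stover} it is $|I|$ minus the number of triangles that are rotated, and the latter number should be replaced by $\dim\Xi$. For example, $\Q(\sqrt{-23})$ has class number three, and both $2$ and $3$ split into nonprincipal ideals. With $I=\{2,3\}$, both triangles are rotated but $\dim\Xi=1$, and we get a maximal lattice with $12$ cusps.
\end{rem}

\subsection{Commensurability classes with few cusps}\label{finiteness}

\begin{proof}[Proof of Theorem \ref{intro finite}]
By Proposition \ref{contained} and Theorem \ref{main count}, every Picard modular group over $k$ has at least $h_k/h_{k,3}$ cusps. We conclude as in \cite{Stover}. Let $d_k$ be the discriminant of $k$ and $\epsilon>0$. Then $h_k\gg_\epsilon|d_k|^{1/2-\epsilon}$ by Siegel \cite{Siegel}, and $h_{k,3}\ll_\epsilon|d_k|^{1/3+\epsilon}$ by Ellenberg--Venkatesh \cite{Ellenberg--Venkatesh}. So a bound on the number of cusps leaves finitely many fields, and each field gives one commensurability class.
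\end{proof}


\section{Higher rank}\label{higher}

\subsection{Cusps in higher rank}

Let $r>1$ and $q=2r+1$, and give $k^q$ the form $h(x,y)=\sum_i\conj x_iy_{q+1-i}$. Define $\mc G$, $\conj{\mc G}$ and $\mc N$ as before. Because $q$ is odd, $h$ is again the only form of its signature up to isometry and scaling. So the lattices of simple type over $k$ are, up to conjugacy, those commensurable with $\mc G(\Z)$, and we pass to their images in $\conj G$. Following \cite{Stover}, a cusp is an orbit of maximal isotropic flags in $k^q$.

Define $T$ using the matrices
\[
t(a_1,\dots,a_r)=\diag(a_1,\dots,a_r,1,\conj a_r^{-1},\dots,\conj a_1^{-1}).
\]
Lemma \ref{linear algebra} holds with maximal isotropic flags in place of lines; in its proof, use $\det(g)/\mu^r$ for $\det(g)/\mu$. Facts (B1)--(B3) hold in every rank, and $J^r$ acts on each $A_p$ by translations. Only the local orbit counts change.

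\subsection{Apartments in higher rank}\label{higher apartments}

The affine Weyl group of $A_p$ is $L\rtimes W$, where $W$ is the finite Weyl group and $L$ is the group of translations induced by the diagonal matrices of $\mc G(\Q_p)$. It is transitive on the simplices of $A_p$ of each type. If one of these has stabilizer of order $s$ in $L\rtimes W$, then they fall into $|W|/s$ orbits under $L$.

\medskip\noindent
\textbf{Nonsplit primes.} The Coxeter diagram is $\widetilde C_r$, with nodes $0,\dots,r$ in order, and $|W|=2^rr!$. As in $\S$\ref{buildings}, the translations induced by $J^r$ are exactly those of $L$, so $\conj G$ preserves types. The \emph{admissible} simplices are the vertices. A vertex of type $j$ has $s=2^jj!\cdot2^{r-j}(r-j)!$, so the vertices of that type fall into
\[
\nu_p=\binom rj
\]
orbits.

\medskip\noindent
\textbf{Split primes.} The Coxeter diagram is a cycle with nodes $\Z/q$, and $|W|=q!$. The group $J^r$ induces the full translation lattice $\Z^q/\Z(1,\dots,1)$. The tuple $(\mf a_i)$ adds $\delta_p(\mf a_1\cdots\mf a_r)$ to types, and $L$ consists of the translations that add zero. So $\conj G$ shifts types cyclically.

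Call a simplex \emph{admissible} if its type is a coset of $b_p\Z/q\Z$ for some factorization $q=b_pc_p$. Deleting these $c_p$ nodes from the cycle leaves $c_p$ strings of $b_p-1$ nodes, so $s=(b_p!)^{c_p}$. The translations preserving this type are those that add a multiple of $b_p$. They act freely and contain $L$ with index $c_p$, so they have
\[
\nu_p=\frac{q!}{c_p\,(b_p!)^{c_p}}
\]
orbits on the simplices of this type in $A_p$.

\subsection{Cusps of maximal lattices}

A family $F$ is now a choice of admissible simplices $F_p$, almost all equal to $o_p$. It determines the numbers $\nu_p$ and $b_p$ above, and $\nu_p=1$ when $F_p=o_p$. Lemma \ref{approximation} holds with the same proof. So does Proposition \ref{contained}: a subgroup of $\conj G$ is transitive on the vertices of a minimal invariant simplex, which is therefore admissible. Thus every maximal lattice of simple type is some $\Gam_F$.

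\begin{thm}\label{higher count}
Let $C_F<\Cl$ be generated by the $q$th powers and the classes $[\mf p]^{b_p}$ for split $p$. Then $\Gam_F$ has
\[
h_k^{r-1}\,|C_F|\,\prod_p\nu_p
\]
cusps.
\end{thm}

\begin{proof}
The first two paragraphs of the proof of Theorem \ref{main count} use only Lemmas \ref{linear algebra} and \ref{approximation}. They identify the cusps with the elements of $\Omega$ up to translation by $r$-tuples of principal ideals. Put
\[
J_F=\{\mf a\in J\ :\ b_p\mid\delta_p(\mf a)\text{ for all split }p\}.
\]
A tuple $(\mf a_i)$ carries a given element of $\Omega$ into $\Omega$ exactly when $\mf a_1\cdots\mf a_r\in J_F$. By $\S$\ref{higher apartments}, the group of such tuples acts freely on $\Omega$ with $\prod_p\nu_p$ orbits. Each orbit contributes one cusp for each element of the image of this group in $\Cl\times\dots\times\Cl$.

The group $J_F$ is generated by the $q$th powers, the ideals $\mf p^{b_p}$, the ideals $(p)$, and the ramified primes. Since $q$ is odd, the class of a ramified prime is a $q$th power, so $J_F$ has image $C_F$ in $\Cl$. The image of the group of tuples therefore consists of the $r$-tuples of classes with product in $C_F$. There are $h_k^{r-1}|C_F|$ of these.
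\end{proof}

\begin{rem}
If every $F_p$ is a special vertex, the count is $h_k^r/h_{k,q}$, where $h_{k,q}$ is the number of classes of order dividing $q$. This agrees with \cite[Theorem 1.3]{Stover}. In general the factors $\nu_p$ are needed. Take $r=2$ and $k=\Q(\sqrt{-1})$, with a vertex of type $1$ at $p=3$ and special vertices elsewhere. Then $\Gam_F$ is maximal by \eqref{faces}, and its number of cusps is two, which is not a power of $5$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{intro higher finite}]
A lattice of simple type over $k$ lies in some $\Gam_F$, so it has at least $h_k^{r-1}\ge h_k$ cusps. By \cite{Siegel}, only finitely many imaginary quadratic fields have class number below a given bound.
\end{proof}


\end{document}
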